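\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\hs}{\boxplus}
\newcommand{\del}{\setminus}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Perfect hyperfields up to nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperfield is {\em perfect} if the vectors of each matroid over it are orthogonal to the covectors. Bowler and Pendavingh showed that stringent hyperfields are perfect.

We prove a converse: modulo nilpotents, every perfect hyperfield is a subdirect product of stringent ones. Precisely, a formal sum over a perfect hyperfield $H$ becomes null under all homomorphisms to stringent hyperfields if and only if one of its powers is null in $H$.

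We also show that every hyperfield without nilpotents is perfect, and we use the argument to answer a question of Baker and Zhang. Finally, we characterize the finite perfect hyperfields, and deduce that perfection of a finite hyperfield is decidable.
\end{abstract}
\maketitle

\section{Introduction}

Linear spaces, matroids, oriented matroids and valuated matroids all have vectors and covectors, and in each case every vector is orthogonal to every covector. Dress \cite{Dress} unified such theories by means of matroids with coefficients in a fuzzy ring, and Baker and Bowler \cite{BB} did so by means of matroids over hyperfields and tracts. In this generality the orthogonality may fail. Following Dress and Wenzel \cite{DW}, a domain of coefficients over which it never fails is called {\em perfect}. Perfection is the usual hypothesis under which the general theory behaves like the classical ones. For instance, it makes the weak and the strong matroid axioms equivalent.

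Several sufficient conditions for perfection are known. Dress and Wenzel treated weakly distributive fuzzy rings, and Baker and Bowler treated partial fields and doubly distributive hyperfields. Bowler and Pendavingh \cite{BP} proved perfection of the {\em stringent} hyperfields, in which $a\hs b$ has a single element whenever $a\neq -b$. Baker and Zhang \cite{BZ} extended this to strongly fused tracts, but the strongly fused hyperfields are again just the stringent ones. By a theorem of Bowler and Su \cite{BS}, a stringent hyperfield is an extension of a field, the Krasner hyperfield $\mathbb{K}$ or the sign hyperfield $\mathbb{S}$ by an ordered group. So its matroids are valuated versions of linear spaces, matroids or oriented matroids.

This paper asks whether there are perfect theories of an essentially different kind. There are two simple sources of perfect hyperfields which are not stringent. The first consists of products, such as $\mathbb{S}\times\mathbb{S}$. The second consists of hyperfields in which every hypersum of four or more nonzero elements contains $0$. These are perfect by \cite{BZ}, and Le and Lowen \cite{LL} showed that almost all finite hyperfields are of this type. Our main result says that, in a precise sense, each perfect hyperfield differs from the stringent ones only by phenomena of these two kinds.

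A {\em formal sum} over a hyperfield $H$ is an element $\alpha=a_1+\cdots+a_n$ of the group semiring $\N[H^\star]$. It is {\em null} if $0\in a_1\hs\cdots\hs a_n$, and {\em nilpotent} if some power $\alpha^k$ is null. It is {\em locally null} if $f(\alpha)$ is null for each homomorphism $f$ from $H$ to a stringent hyperfield.

\begin{theorem}\label{thm:main}
Let $H$ be a perfect hyperfield. Then a formal sum over $H$ is locally null if and only if it is nilpotent.
\end{theorem}

Thus $H$ maps to a product of stringent hyperfields in such a way that exactly the nilpotent sums become null. Nilpotents cannot be avoided here, since in the second class of examples above each sum of two terms has a null square.

An {\em ordering} of $H$ is a homomorphism $H\rightarrow \mathbb{S}$. The following consequence of Theorem \ref{thm:main} rules out a perfect complex analogue of oriented matroids.

\begin{corollary}\label{cor:order}
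Let $H$ be a perfect hyperfield with $1\in 1\hs 1$. Then some nonempty sum $1+\cdots+1$ is null, or $H$ has an ordering. In particular, there is no homomorphism from $\mathbb{C}$ to a perfect hyperfield with $1\hs 1=\{1\}$.
\end{corollary}

We say that $H$ is {\em reduced} if $\alpha$ is null whenever $\alpha^2$ is null. Our second result shows that this condition alone implies perfection.

\begin{theorem}\label{thm:reduced}
A hyperfield is reduced if and only if each locally null sum over it is null. Every reduced hyperfield is perfect.
\end{theorem}

Baker and Zhang \cite[Section 1.6]{BZ} asked for a natural and easily verified condition which implies perfection, holds for stringent hyperfields and partial fields, and is stable under products. A slight weakening of reducedness is such a condition; see Theorem \ref{thm:tracts}.

For finite hyperfields we can also take the nilpotents into account. A formal sum is {\em indefinite} if its image under each ordering is null. If $H$ has no ordering, then all sums are indefinite.

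\begin{theorem}\label{thm:finite}
Let $H$ be a finite hyperfield with $q$ elements which is not a field. The following are equivalent.
\begin{enumerate}
\item $H$ is perfect.
\item Each $H$-matroid on at most $2q^4+2$ elements is perfect.
\item Each indefinite sum with at least $q^3$ terms is null, and each $H$-matroid on fewer than $q^3$ elements is perfect.
\end{enumerate}
In particular, it is decidable whether a finite hyperfield is perfect.
\end{theorem}

These results have two limitations. All our hyperfields are commutative, unlike those of \cite{BP}. Also, we do not determine exactly which infinite, non-reduced hyperfields are perfect. The conclusion of Theorem \ref{thm:main} does not imply perfection: we will see that it holds whenever some nonempty sum $1+\cdots+1$ is null, and so it holds for the triangle hyperfield, which is not perfect \cite{BB}.

The proofs use perfection only through two rules, which come from the matroids $U_{2,3}$ and $U_{2,4}$ and are derived in Section 2. In Section 3 we use these rules to construct orderings, and this suffices for the finite case. In Section 4 we localize the semiring of formal sums at a minimal prime. The localization yields a stringent hyperfield, except in one case where its residue resembles the phase hyperfield. The results of Section 3 exclude that case when $H$ is perfect.

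\section{Matroids over hyperfields}

\subsection{Hyperfields and formal sums}
A {\em hyperfield} $H$ consists of an abelian group $H^\star$, an absorbing element $0$, and a commutative and associative operation $\hs$ whose values are nonempty subsets of $H=H^\star\cup\{0\}$. It is required that $x\hs 0=\{x\}$, that $0\in x\hs y$ for a unique $y=:-x$, that $z\in x\hs y$ if and only if $y\in z\hs -x$, and that $a(x\hs y)=ax\hs ay$. A hyperfield is a field exactly if $1\hs -1=\{0\}$. A {\em homomorphism} is a multiplicative map $f$ with $f(0)=0$, $f(1)=1$ and $f(x\hs y)\subseteq f(x)\hs f(y)$.

We identify $0\in H$ with the empty sum in $\N[H^\star]$, and an integer $k\geq 0$ with the sum of $k$ ones. We write $\alpha-\beta$ for $\alpha+(-1)\beta$, so terms never cancel. The element
$$\eps:=1-1$$
satisfies $-\eps=\eps$ and $\eps^2=2\eps$. The hypersum of the terms of $\alpha$ is denoted by $[\alpha]\subseteq H$, and the set of null sums by $N_H$. For $x,y\in H$, we have $x\in[\alpha]$ if and only if $\alpha-x\in N_H$, and if $x\in[\alpha]$ and $y\in[\beta]$, then $xy\in[\alpha\beta]$. The set $N=N_H$ is an ideal of $\N[H^\star]$, and it has the following properties.
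\begin{itemize}
\item[(W)] if $a+b\in N$, then there is a $z\in H$ so that $a-z\in N$ and $b+z\in N$.
\item[(F)] if $a+b\in N$ and $c-d\in N$, then $ac+bd\in N$.
\end{itemize}
Here (W) is immediate from associativity. To see (F), pick $x\in[a]\cap[-b]$ and $y\in[c]\cap[d]$. Then $xy\in[ac]$ and $-xy\in[bd]$.

More generally, a {\em tract} \cite{BB} is an abelian group $G$ with a $G$-invariant set $N\subseteq\N[G]$ of null sums, such that $0\in N$, $1\notin N$, and $1+x\in N$ for a unique $x=:-1$ in $G$. Homomorphisms of tracts are group homomorphisms which preserve null sums. For hyperfields this agrees with the above notion. The terms `nilpotent' and `locally null' apply to tracts without change.

We need two facts about stringent hyperfields.

\begin{theorem}[Bowler and Su \cite{BS}]\label{thm:BS}
Let $K$ be a stringent hyperfield. There is a homomorphism $\psi$ from $K^\star$ onto a totally ordered group so that $x\hs y=\{x\}$ whenever $\psi(x)>\psi(y)$, and so that the restriction of $K$ to $\ker\psi\cup\{0\}$ is $\mathbb{K}$, $\mathbb{S}$ or a field.
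\end{theorem}

\begin{lemma}\label{lem:nil}
Each nilpotent sum over a tract is locally null.
\end{lemma}
\begin{proof}
Over a stringent hyperfield, if $\alpha$ is not null then $[\alpha]$ is a singleton $\{a\}$; see \cite[Section 4.3]{BP} or \cite[Section 2.2]{BZ}. Then $[\alpha\beta]=a[\beta]$ for all $\beta$, so that $[\alpha^k]=\{a^k\}$. Hence nilpotent sums over a stringent hyperfield are null. Homomorphisms preserve nilpotence, and the lemma follows.
\end{proof}

\subsection{Vectors, covectors, and perfection}
Let $H$ be a hyperfield or a tract. For $X,Y\in H^E$, let $X\cdot Y$ be the formal sum $\sum_e X_eY_e$. An {\em $H$-matroid} $M$ on a finite set $E$ is given by an ordinary matroid together with sets $\mathcal{C},\mathcal{D}\subseteq H^E$ of {\em circuits} and {\em cocircuits}. Here $\mathcal{C}$ consists of one $H^\star$-orbit supported on each ordinary circuit, $\mathcal{D}$ consists of one orbit supported on each ordinary cocircuit, and $X\cdot Y$ is null whenever the supports of $X\in\mathcal{C}$ and $Y\in\mathcal{D}$ share at most three elements. These are the weak matroids of \cite{BB}, as used in \cite{BP}.

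We call $V\in H^E$ a {\em vector} if $V\cdot Y$ is null for all $Y\in\mathcal{D}$, and $U\in H^E$ a {\em covector} if $X\cdot U$ is null for all $X\in\mathcal{C}$. The matroid is {\em perfect} if $V\cdot U$ is null for all such $V$ and $U$, and $H$ is {\em perfect} if all $H$-matroids are.

\begin{theorem}[Bowler and Pendavingh {\cite[Theorem 1]{BP}}]\label{thm:BP}
Every stringent hyperfield is perfect.
\end{theorem}

A homomorphism pushes matroids forward, and takes vectors to vectors and covectors to covectors. This gives the following.

\begin{corollary}\label{cor:locnull}
If $V$ is a vector and $U$ is a covector of a matroid over any tract, then $V\cdot U$ is locally null.
\end{corollary}

We also use a standard fact on minors \cite[Section 2.5]{BP}. If $V_e=0$, then $V$ and $U$ restrict to a vector and a covector of $M\del e$. Dually, if $U_e=0$ they restrict to a vector and a covector of $M/e$.

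\subsection{Two consequences of perfection}
Baker and Zhang \cite[Section 3]{BZ} showed that perfection extends to vectors and covectors whose entries are formal sums. We repeat the argument in order to keep track of the size of the ground set.

\begin{lemma}\label{lem:sums}
Let $H$ be a hyperfield and let $M$ be an $H$-matroid on $E$ without loops or coloops. For $e\in E$, let $V_e=\sum_{i=1}^{k_e}v_{ei}$ and $U_e=\sum_{j=1}^{l_e}u_{ej}$, where $k_e,l_e\geq 1$ and $v_{ei},u_{ej}\in H$. Suppose that $V\cdot Y$ and $X\cdot U$ are null for all cocircuits $Y$ and circuits $X$. If each $H$-matroid on $\sum_e k_el_e$ elements is perfect, then $V\cdot U$ is null.
\end{lemma}
\begin{proof}
Replace each $e$ by $l_e$ elements in series, and replace the $j$-th of these by a parallel class $P_{ej}=\{(e,i,j):1\leq i\leq k_e\}$. We define circuits and cocircuits up to scaling. A circuit either has entries $1,-1$ on two elements of one class, or arises from a circuit $X$ of $M$ by putting $X_e$ on one element of each $P_{ej}$. A cocircuit either equals $1$ on some $P_{ej}$ and $-1$ on some $P_{ej'}$, or arises from a cocircuit $Y$ of $M$ by choosing one $j$ for each $e$ and putting $Y_e$ on all of $P_{ej}$.

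The product of such a circuit and cocircuit is $0$, or $x-x$, or $X\cdot Y$. So we have an $H$-matroid. It has the vector $(e,i,j)\mapsto v_{ei}$ and the covector $(e,i,j)\mapsto u_{ej}$, and their product is $V\cdot U$.
\end{proof}

For a unit $t$, let
$$C_t:=\begin{pmatrix}0&1&-t&1\\ 1&0&-1&1\\ t&-1&0&1\\ 1&-1&1&0\end{pmatrix}
\quad\text{and}\quad
D_t:=\begin{pmatrix}0&1&1&1\\ -1&0&1&t\\ -1&-1&0&1\\ -1&-t&-1&0\end{pmatrix}.$$
Consider the following rules for an ideal $N$ of a semiring, where the variables range over the semiring.
\begin{itemize}
\item[(P3)] if $y_1+y_2+y_3\in N$ and $c_i-c_j\in N$ for all $i\neq j$, then $c_1y_1+c_2y_2+c_3y_3\in N$.
\item[(P4)$_t$] if all entries of $D_tV$ and of $C_tU$ lie in $N$, then $V\cdot U\in N$.
\end{itemize}
A hyperfield $H$ satisfies such a rule if the ideal $N_H$ of $\N[H^\star]$ does.

\begin{lemma}\label{lem:rules}
A perfect hyperfield satisfies (P3), and it satisfies (P4)$_t$ for each nonzero $t\in 1\hs 1$.
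\end{lemma}
\begin{proof}
For (P3), apply Lemma \ref{lem:sums} to $U_{2,3}$ with circuit $(1,1,1)$. The product of row $i$ of $C_t$ with row $j$ of $D_t$ is $\pm(1+1-t)$ if $i=j$, and has the form $x-x$ otherwise. So these rows give the circuits and cocircuits of an $H$-matroid on $U_{2,4}$, and Lemma \ref{lem:sums} yields (P4)$_t$.
\end{proof}

\section{Orderings and finite hyperfields}

\subsection{Sub-hyperfields}
By a {\em sub-hyperfield} of $H$ we mean a subset which contains $0$ and $\pm1$, and is closed under hyperaddition, multiplication and inversion of nonzero elements.

\begin{lemma}\label{lem:span}
Let $H$ be a hyperfield satisfying (P3), and let $\eta$ be a formal sum such that $O:=[\eta]$ is a sub-hyperfield. Then $O=H$.
\end{lemma}
\begin{proof}
For $a,b\in H^\star$ put $\langle a,b\rangle:=aO\hs bO=[a\eta+b\eta]$. We have the exchange property
\begin{equation}\label{eq:exchange}
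a\in\langle b,c\rangle\text{ and }a\notin bO\quad\Longrightarrow\quad c\in\langle a,b\rangle.
\end{equation}
Indeed, if $a\in rb\hs sc$ with $r,s\in O$, then $s\neq 0$ and $c\in s^{-1}a\hs -s^{-1}rb$.

Suppose that $v\in H\del O$, and pick $z\in 1\hs v$. Then $z\notin O$, since $v\in z\hs -1$. Also $z\notin vO$, since $1\in z\hs -v$ and $1\notin vO$. For $x,u\in H^\star$, applying (P3) to $y=(1,v,-z)$ and $c=(v\eta,\ \eta,\ x+u\eta)$ gives
\begin{equation}\label{eq:span}
x\in\langle v,u\rangle\cap\langle 1,u\rangle\quad\Longrightarrow\quad xz\in\langle v,uz\rangle.
\end{equation}

First take $u=z$. The hypothesis of \eqref{eq:span} holds for $x=1$ and for $x=v$, so that $z,vz\in\langle v,z^2\rangle$. With $w:=v/z$, this says that $1,v\in\langle w,z\rangle$. We have $1\notin wO$ as $z\notin vO$, and $v\notin wO$ as $z\notin O$. So $z\in\langle v,w\rangle\cap\langle 1,w\rangle$ by \eqref{eq:exchange}.

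Now \eqref{eq:span} with $u=w$ and $x=z$ gives $z^2\in\langle v,v\rangle=vO$. Then $z\in\langle v,z^2\rangle=vO$, a contradiction.
\end{proof}

\subsection{Orderings}

\begin{lemma}\label{lem:order}
Let $H$ be a hyperfield, let $\tau$ be a sum of $k\geq 1$ ones, and let $T:=[\tau]$. Suppose that $T$ is a subgroup of $H^\star$, that $1\hs T=T$, and that $T\hs -T=H$. Then each of the following implies the next.
\begin{enumerate}
\item $H$ satisfies (P4)$_t$ for some $t\in 1\hs 1$.
\item $ab\in 1\hs aT\hs bT$ for all $a,b\in H^\star$.
\item Each indefinite sum of the form $\tau+\alpha$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in T$ we have $s\hs T=s(1\hs T)=T$. Hence $T\hs T=T$ and $T\subseteq 1\hs -T$, so that
$$1\hs -T=1\hs -T\hs -T\supseteq T\hs -T=H.$$
It follows that
\begin{equation}\label{eq:absorb}
\text{each sum with a subsum }x-xs\tau,\text{ where }x\in H^\star\text{ and }s\in T,\text{ is null.}
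\end{equation}

(1)$\Rightarrow$(2): Note that $t\in T$. Let $V=(1,-\tau,a,-a\tau)$ and $U=(1,-b\tau,-b,-\tau)$. Then
$$D_tV=\begin{pmatrix}-\tau+(a-a\tau)\\ -1+(a-ta\tau)\\ (-1+\tau)-a\tau\\ (-1+t\tau)-a\end{pmatrix}
\quad\text{and}\quad
C_tU=\begin{pmatrix}(tb-b\tau)-\tau\\ (1-\tau)+b\\ (t-\tau)+b\tau\\ 1+(-b+b\tau)\end{pmatrix}.$$
All entries are null by \eqref{eq:absorb}. So $V\cdot U=1+b\tau^2-ab+a\tau^2$ is null. Since $[\tau^2]=T$, this is (2).

(2)$\Rightarrow$(3): Call $Q\subseteq H^\star$ a {\em cone} if $1\in Q$ and $Q\hs Q\subseteq Q$. If $a$ lies in a cone $Q$, then $aT=[a\tau]\subseteq Q$. So by (2), cones are closed under multiplication. If $v\in H^\star\del Q$, then $0\notin Q\hs -vT$, and hence $Q\cup -vT\cup(Q\hs -vT)$ is a cone containing $-v$. Thus if $Q$ is a maximal cone, then $H^\star$ is the disjoint union of $Q$ and $-Q$, and $Q$ is the set of positive elements of an ordering. By Zorn's Lemma, for each cone $Q$ and each $v\in H^\star\del Q$ there is an ordering which is positive on $Q$ and negative on $v$.

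Applying this to $Q=T$, we find that $T$ contains all nonzero squares. So $a^{-1}T=aT$ for all $a\in H^\star$. Taking $b=s/a$ with $s\in T$ in (2) now gives $T\subseteq 1\hs aT$, and hence $T\hs aT=1\hs aT$. Multiplying by $c=a^{-1}$, we obtain
$$cT\hs T=c\hs T\qquad\text{for all }c\in H^\star.$$
So if $\alpha=a_1+\cdots+a_n$, then $Q:=[\tau+\alpha]$ equals $T\hs a_1T\hs\cdots\hs a_nT$. This set is closed under $\hs$, and by \eqref{eq:absorb} it contains $1,a_1,\ldots,a_n$. If $\tau+\alpha$ is not null, then $Q$ is a cone. Then some ordering is positive on all terms of $\tau+\alpha$, and this sum is not indefinite.
\end{proof}

The case $k=1$ gives an exact characterization of perfection within one class of hyperfields.

\begin{theorem}\label{thm:sap}
Let $H$ be a hyperfield with $1\hs 1=\{1\}$ and $1\hs -1=H$. The following are equivalent.
\begin{enumerate}
\item $H$ is perfect.
\item $1+a+b-ab$ is null for all $a,b\in H^\star$.
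\item Each indefinite sum is null.
\end{enumerate}
\end{theorem}
\begin{proof}
Each nonempty sum is a unit multiple of a sum $1+\alpha$. So (1)$\Rightarrow$(2)$\Rightarrow$(3) by Lemmas \ref{lem:rules} and \ref{lem:order}. As $\mathbb{S}$ is stringent, (3)$\Rightarrow$(1) by Corollary \ref{cor:locnull}.
\end{proof}

\subsection{Finite hyperfields}
We use Wielandt's theorem \cite[Section 8.5]{HJ}: in a strongly connected aperiodic digraph on $n$ vertices, there is a walk of length $j$ from any vertex to any vertex, for each $j\geq (n-1)^2+1$.

\begin{lemma}\label{lem:stable}
Let $H$ be a finite hyperfield with $q$ elements which is not a field. Let $\tau$ be the sum of $q^2$ ones and let $T:=[\tau]$. Then $1\in T$, $1\hs T=T$, the set $T$ is closed under hyperaddition and multiplication, and $T\hs -T$ is a sub-hyperfield.
\end{lemma}
\begin{proof}
Let $T_k$ be the hypersum of $k$ ones. The sets $T':=\bigcup_{k\geq 1}T_k$ and $O:=\bigcup_{k\geq 1}[k\eps]$ are closed under hyperaddition and multiplication, and $O=-O$. As $H$ is not a field, $O\neq\{0\}$. By finiteness, both $T'\del\{0\}$ and $O\del\{0\}$ are groups. So $O$ is a sub-hyperfield. In particular $1+k\eps$ is null for some $k\geq1$, that is, $T_k\cap T_{k+1}\neq\emptyset$.

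Consider the digraph on $T'$ with an arc $x\rightarrow y$ whenever $y\in x\hs 1$. The walks of length $j$ from $1$ end exactly in the elements of $T_{j+1}$. We can return to $1$ from each $x\in T'$. This is clear if $x\in\{0,1\}$. Otherwise $x\in T_m$ and $x^{-1}\in T_l$ for some $m,l\geq 2$, and then $1\in xT_l\subseteq x\hs T_{(l-1)m}$. So the digraph is strongly connected, and it is aperiodic since $T_k$ meets $T_{k+1}$.

By Wielandt's theorem, $T_j=T'$ for all $j\geq q^2$. Hence $T=T'=1\hs T$. The sets $[j\eps]=T_j\hs -T_j$ increase with $j$, so that $O=T\hs -T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
It is clear that (1)$\Rightarrow$(2).

(2)$\Rightarrow$(3): Only the statement on sums needs proof. Let $\tau$ and $T$ be as in Lemma \ref{lem:stable}, and let $\eta=\tau-\tau$. The proof of Lemma \ref{lem:span} uses (P3) only for conclusions with $6q^2+1$ terms, and the proof of Lemma \ref{lem:order} uses (P4)$_t$ only for conclusions with $2q^4+2$ terms. By (2) and Lemma \ref{lem:sums}, these instances hold. In particular $T\hs -T=H$.

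A sum with at least $q^3$ terms has a term which occurs at least $q^2$ times, so it is a unit multiple of a sum $\tau+\alpha$. If $0\in T=1\hs T$, then $-1\in T$, so that $T=H$ and each sum $\tau+\alpha$ is null. If $0\notin T$, then $T$ is a group, and each indefinite sum $\tau+\alpha$ is null by Lemma \ref{lem:order}.

(3)$\Rightarrow$(1): Let $V$ be a vector and $U$ a covector of an $H$-matroid on $E$. Passing to a minor, we may assume that $V_eU_e\neq 0$ for all $e\in E$. If $|E|<q^3$ we are done. Otherwise $V\cdot U$ has at least $q^3$ terms. It is indefinite by Corollary \ref{cor:locnull}, and hence null.

Finally, (2) is a finite check, and fields are perfect. So perfection is decidable.
\end{proof}

\section{Hyperfields modulo nilpotents}

\subsection{Fuzzy pairs}
Let $R$ be a commutative semiring with a distinguished element $-1$ whose square is $1$, in which each element is a finite sum of units. As before, $a-b$ means $a+(-1)b$, and $\eps=1-1$. We call $(R,N)$ a {\em fuzzy pair} if $N$ is an ideal of $R$ such that $1\notin N$, $\eps\in N$ and (F) holds. This is a variant of the fuzzy rings of Dress \cite{Dress}, and (F) is one of his axioms. If $H$ is a hyperfield, then $(\N[H^\star],N_H)$ is a fuzzy pair. An element of $R$ is {\em nilpotent} if one of its powers lies in $N$.

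For $a,b\in R$, write $a\leq b$ if
$$x+ya\in N\quad\Longrightarrow\quad x+yb\in N\qquad\text{for all }x,y\in R.$$
This is a preorder which is compatible with addition and multiplication. If $a\leq b$ and $a$ lies in $N$, or is nilpotent, then the same holds for $b$.

\begin{lemma}\label{lem:leq}
Let $u$ be a unit or $0$. Then $u\leq b$ if and only if $b-u\in N$.
\end{lemma}
\begin{proof}
Necessity follows from $-u+u\in N$. Conversely, suppose that $b-u\in N$ and $x+yu\in N$. If $u=0$, then $x+yb\in N$ since $N$ is an ideal. Otherwise $1-u^{-1}b\in N$, and $x+yb\in N$ by (F).
\end{proof}

We say that $(R,N)$ is {\em separated} if $\leq$ is antisymmetric. By Lemma \ref{lem:leq}, if $u$ and $v$ are units or zero in a separated pair, then each of $u\leq v$ and $u-v\in N$ is equivalent to $u=v$. Any fuzzy pair has a separated quotient, obtained by identifying $a$ and $b$ whenever $a\leq b\leq a$. This identification respects membership of $N$.

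\begin{lemma}\label{lem:hyper}
Let $(R,N)$ be separated, let $G$ be a group of units containing $-1$, and let $K=G\cup\{0\}$. Suppose that whenever $a,b$ are sums of elements of $G$ with $a+b\in N$, there is a $z\in K$ so that $a-z,b+z\in N$. Then $K$ is a hyperfield under $x\hs y:=\{z\in K:z\leq x+y\}$. A formal sum over $K$ is null if and only if its value in $R$ lies in $N$.
\end{lemma}
\begin{proof}
Taking $a=x+y$ and $b=-a$ shows that $x\hs y\neq\emptyset$. Let $a$ be a sum of elements of $G$ and let $x,z\in K$. By Lemma \ref{lem:leq} and the hypothesis applied to $a$ and $x-z$, we have $z\leq a+x$ if and only if $z\leq w+x$ for some $w\in K$ with $w\leq a$. By induction,
$$(\cdots(x_1\hs x_2)\hs\cdots)\hs x_n=\{z\in K:z\leq x_1+\cdots+x_n\}.$$
This gives associativity and the description of the null sums. The other axioms are immediate from Lemma \ref{lem:leq} and the remark following it.
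\end{proof}

\subsection{Localization}
A fuzzy pair is {\em local} if it is separated and each element is a unit or nilpotent. In a local pair we denote the set of nilpotent elements by $P$. It is an ideal by the binomial theorem, and it is the complement of the group of units.

\begin{lemma}\label{lem:localize}
Let $(R,N)$ be a fuzzy pair and suppose that $\alpha\in R$ is not nilpotent. There are a multiplicative set $S\subseteq R$ containing $\alpha$, a local pair $(L,N_L)$, and a semiring homomorphism $\lambda:R\rightarrow L$ preserving $-1$, so that
\begin{enumerate}
\item $\lambda(S)$ consists of units, and each element of $L$ equals $\lambda(a)/\lambda(s)$ for some $a\in R$ and $s\in S$;
\item $\lambda(a)\in N_L$ if and only if $sa\in N$ for some $s\in S$.
\end{enumerate}
If $N$ satisfies (P3) or (P4)$_t$, then $N_L$ satisfies (P3) or (P4)$_{\lambda(t)}$, respectively.
\end{lemma}
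\begin{proof}
By Zorn's Lemma there is a maximal multiplicative set $S$ which contains $1$ and $\alpha$ and is disjoint from $N$. If $a\notin S$, then $sa^n\in N$ for some $s\in S$ and $n\geq 1$. So each element of $S^{-1}R$ is a unit or has a power in the proper ideal $S^{-1}N$.

Each of (F), (P3) and (P4)$_t$ says that if finitely many linear forms in a tuple $V$ and finitely many linear forms in a tuple $U$ lie in $N$, then so does $V\cdot U$. Suppose that tuples $V,U$ over $S^{-1}R$ satisfy these hypotheses for $S^{-1}N$. Then we can write $V=V'/s$ and $U=U'/s$, where $s\in S$ and $V',U'$ satisfy the hypotheses for $N$. So $V\cdot U=V'\cdot U'/s^2$ lies in $S^{-1}N$, and the rule is inherited. Now let $(L,N_L)$ be the separated quotient of $(S^{-1}R,S^{-1}N)$.
\end{proof}

We call $(L,N_L)$ a {\em localization at $\alpha$}. It gives rise to a stringent hyperfield provided that it has the following property.
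\begin{itemize}
\item[(S)] if $u$ is a unit, $a+u\in P$ and $b-u\in P$, then $a+b\in P$.
\end{itemize}

\begin{lemma}\label{lem:point}
Let $(G,N)$ be a tract such that $(\N[G],N)$ is a fuzzy pair, and let $\alpha$ be a sum which is not nilpotent. If a localization at $\alpha$ satisfies (S), then $\alpha$ is not locally null.
\end{lemma}
\begin{proof}
We first show that $(L,P)$ is a fuzzy pair, for which we need only check (F). Suppose that $a+b\in P$ and $c-d\in P$. If $c,d\in P$, then $ac+bd\in P$. Otherwise we may assume by symmetry that $c$ is a unit. Write $b$ as a sum of units $v$. We have $ac+bc\in P$, and $vd-vc\in P$ for each $v$. By (S) we may replace the terms $vc$ by $vd$ one at a time, and so $ac+bd\in P$.

Let $(L',P')$ be the separated quotient of $(L,P)$. Each of its elements is a unit or lies in $P'$. The group of all units of $L'$ satisfies the hypothesis of Lemma \ref{lem:hyper}: take $z=a$ if $a$ is a unit, $z=-b$ if $b$ is a unit, and $z=0$ if neither is. Let $K$ be the resulting hyperfield. If $x,y\in K$ and $x\neq -y$, then $x+y\notin P'$, so $x+y$ is a unit and $x\hs y=\{x+y\}$. Thus $K$ is stringent.

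The map $\lambda$ induces a group homomorphism $f:G\rightarrow K^\star$, and $f(\beta)$ is null exactly if $\lambda(\beta)\in P$. So $f$ preserves null sums, and $f(\alpha)$ is not null.
\end{proof}

\subsection{Reduced hyperfields and tracts}

\begin{lemma}\label{lem:reduced}
Let $(G,N)$ be a tract such that $(\N[G],N)$ is a fuzzy pair. Suppose that $\alpha\notin N$, and that each nilpotent element of $\alpha\,\N[G]$ lies in $N$. Then $\alpha$ is not locally null.
\end{lemma}
\begin{proof}
The sum $\alpha$ is not nilpotent, so there is a localization at $\alpha$. If $\lambda(a)\in P$, then $sa^n\in N$ for some $s\in S$ and $n\geq1$. Then $\alpha sa$ is nilpotent, so it lies in $N$, and hence $\lambda(a)\in N_L$. Thus $P=N_L$. Now (S) holds by Lemma \ref{lem:leq}, and Lemma \ref{lem:point} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
If $H$ is reduced, then all nilpotent sums are null, so all locally null sums are null by Lemma \ref{lem:reduced}. Then $H$ is perfect by Corollary \ref{cor:locnull}. Conversely, if all locally null sums are null, then $H$ is reduced by Lemma \ref{lem:nil}.
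\end{proof}

A partial field is a tract in which $G$ is a group of units of a commutative ring and $N$ consists of the sums that vanish in the ring. It need not be reduced, but the following variant covers it. In a product of tracts, a sum is null if each of its projections is null.

\begin{theorem}\label{thm:tracts}
Let $(G,N)$ be a tract such that $N$ is an ideal satisfying (F) and
\begin{itemize}
\item[(R)] if $\beta$, $\alpha+\beta$ and $\alpha^2$ lie in $N$, then $\alpha\in N$.
\end{itemize}
Then $(G,N)$ is perfect. These hypotheses hold for partial fields and for stringent hyperfields, and they are preserved under products.
\end{theorem}
\begin{proof}
Let $I$ be the ideal of all $\alpha$ such that $\alpha+\beta\in N$ for some $\beta\in N$. By (R), each nilpotent element of $I$ lies in $N$. Let $A$ be the quotient of the group ring $\Z[G]$ by the ideal generated by $N$. That ideal consists of the differences in $\Z[G]$ of two elements of $N$, so $I$ is the set of formal sums which vanish in $A$.

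Let $V$ be a vector and $U$ a covector of a matroid over the tract, and fix a basis $B$. For $e\notin B$, let $X^e$ be the fundamental circuit with $X^e_e=1$. For $b\in B$, let $Y^b$ be the fundamental cocircuit with $Y^b_b=1$. The sums $X^e\cdot U$ and $X^e\cdot Y^b=X^e_b+Y^b_e$ vanish in $A$. Hence $U_e=\sum_{b\in B}Y^b_eU_b$ in $A$ for all $e\notin B$, and this equation is trivial for $e\in B$. So $V\cdot U=\sum_{b\in B}(V\cdot Y^b)U_b=0$ in $A$, that is, $V\cdot U\in I$. Since $V\cdot U$ is locally null by Corollary \ref{cor:locnull}, it lies in $N$ by Lemma \ref{lem:reduced}.

For a partial field, (F) is clear and (R) holds since $I=N$. A stringent hyperfield is reduced by the proof of Lemma \ref{lem:nil}. In a product, the hypotheses can be checked in each factor.
\end{proof}

\subsection{The valuation of a local pair}
Throughout this subsection, $(L,N)$ is a local pair. We determine how (S) can fail. Let
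$$\m:=\{x\in L: 1+x\eps\notin P\}.$$
If $1\in\m$ then this set will play the role of a valuation ring, and otherwise that of its maximal ideal. The second part of the next lemma adapts the classical proof of Chevalley's extension theorem for valuations.

\begin{lemma}\label{lem:chevalley}
\begin{enumerate}
\item We have $\m=\{x:1+x\eps=1\}$. This set is closed under negation, addition and multiplication, and if $x+y\in\m$ then $x\in\m$.
\item If $x,y$ are units and $xy\in\m$, then $x\in\m$ or $y\in\m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $1\leq 1+x\eps$, so if $1+x\eps$ is a unit then it equals $1$. Closure under negation and addition follows. If $x+y\in\m$, then $(1+x\eps)+y\eps=1$ with $y\eps\in P$, so $1+x\eps\notin P$. If $x,y\in\m$, then
$$1=(1+x\eps)(1+y\eps)=1+(x+y+2xy)\eps.$$
So $x+y+2xy\in\m$, and hence $xy\in\m$.

(2) Let $p=xy$, and let $A$ be the set of polynomials in $p$ with coefficients in $\N$. Then $pA\subseteq\m$. Suppose that $x,y\notin\m$. Expanding powers of $1+x\eps$ and $1+y\eps$, we obtain relations
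$$1+\eps\sum_{i=1}^n a_ix^i\in N\quad\text{and}\quad 1+\eps\sum_{j=1}^m b_jy^j\in N$$
with $a_i,b_j\in A$. Choose these so that $n+m$ is minimal. Then $n,m\geq 1$ as $1\notin N$, and by symmetry we may assume that $n\geq m$. Multiplying the second relation by $x^n$ gives $x^n\leq\eps\sum_j b_jp^jx^{n-j}$, by Lemma \ref{lem:leq}. Substituting this in the first relation, we get
$$1+\eps\sum_{i=1}^{n-1}a_ix^i+\eps\sum_{j=1}^m 2a_nb_jp^jx^{n-j}\in N.$$
If $m=n$, then the term with $j=n$ lies in $\eps\m$, so by (1) it is absorbed by the term $1$. In either case we have a relation of the first form with $n-1$ in place of $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fieldcase}
If $1\in\m$, then (S) holds.
\end{lemma}
\begin{proof}
Suppose that $u$ and $a+b$ are units and that $a+u,b-u\in P$. Scaling, we may assume that $a+b=1$. Then $a,b\in\m$. We have $u\notin\m$, since $1+u\eps=(a+u)+(b-u)\in P$. So $u^{-1}\in\m$ by Lemma \ref{lem:chevalley}(2).

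One of $a,b$ is a unit, say $a$. Let $x=a/u\in\m$. Then $x^{-1}\notin\m$, as otherwise $u=ax^{-1}\in\m$. So both $x+\eps=x(1+x^{-1}\eps)$ and $1+x=u^{-1}(a+u)$ are nilpotent. Expanding their $n$-th powers for a large $n$, we obtain
$$x^n+\eps f\in N\quad\text{and}\quad 1+xg\in N,$$
where $f,g$ are polynomials in $x$ with coefficients in $\N$. Since $1,x\in\m$, we have $f,g\in\m$. By Lemma \ref{lem:leq}, $x^n\leq\eps f$ and $1\leq -xg$, so that $1\leq(-xg)^n\leq\eps fg^n$. Hence $1+\eps fg^n\in N$, contradicting that $fg^n\in\m$.
\end{proof}

Now suppose that $1\notin\m$, and let
$$G_0:=\{u\in L: u\text{ is a unit and }u,u^{-1}\notin\m\}.$$
By Lemma \ref{lem:chevalley}(2), this is a group containing $-1$.

\begin{lemma}\label{lem:sumsG}
Suppose that $1\notin\m$.
\begin{enumerate}
\item If $x\in\m$ and $u\notin\m$ is a unit, then $u+x=u$.
\item If a sum of elements of $G_0$ is a unit, then so is each nonempty subsum.
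\item If $w\in G_0$ and $1+w$ is a unit, then $1+1=1$ and $w=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding a power of $1+\eps$, we find an integer $k\geq 1$ with $1+k\eps\in N$. So $1\leq k\eps$.

(1) If $y\in\m$, then $1+y\leq 1+ky\eps=1$. So $1+y$ is not nilpotent. Hence it is a unit, and it equals $1$. Now write $x$ as a sum of units $v$. Each $v$ lies in $\m$, and so does $v/u$ by Lemma \ref{lem:chevalley}(2). So we may take $y=x/u$.

(2) By induction and scaling, it suffices to show that if $b\in P$ is a nonempty sum of elements of $G_0$, then $1+b\in P$. Let $b^n\in N$, and write $b^n=u+c$ with $u\in G_0$. Then $-u\leq c$, so that $1+u\eps\leq 1+b^n$. Since $u\notin\m$, it follows that $1+b^n\in P$. Now $(1+b)^n$ is the sum of $1+b^n$ and a multiple of $b$, so it lies in $P$, and so does $1+b$.

(3) For each $j\geq 1$, the unit $(1+w)^j$ has the subsum $jw$. So by (2), all positive integers are units of $L$. Since $(k+1)-k=1+k\eps\in N$, we have $k+1=k$. Then $2k=k$, and hence $1+1=1$.

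Let $p=(1+w)^{-1}$ and $p'=wp$. As $p+p'=1$, one of $p,p'$ lies outside $\m$. Since $w\in G_0$, both do, by Lemma \ref{lem:chevalley}(2). We have $1+p=p+p'+p=1$, so that $p+p^2=p$ and
$$(1+p\eps)^n=1+\eps(p+\cdots+p^n)=1+p\eps=1-p$$
for all $n\geq 1$. As $p\notin\m$, it follows that $1-p\in N$, so $p=1$. In the same way $p'=1$, and hence $w=1$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $(L,N)$ be a local pair for which (S) fails. Then $1\notin\m$, $1+1=1$, and there is a $u\in G_0$ so that $1+u$ and $1-u$ are both nilpotent.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:fieldcase}, we have $1\notin\m$. Let $a+u,b-u\in P$, where $u$ is a unit and $a+b=1$. Then $1+u\eps\in P$, so $u\notin\m$. By Lemma \ref{lem:sumsG}(1), neither $a$ nor $b$ lies in $\m$.

Write $a$ and $b$ as sums of units, and let $v$ be any of the terms. As $v$ is a summand of $1$, the element $1$ is a summand of $v^{-1}$, so $v^{-1}\notin\m$. Thus each term lies in $G_0$ or in $\m$. Each of $a,b$ has a term in $G_0$, and this term absorbs those in $\m$ by Lemma \ref{lem:sumsG}(1). So $a$ and $b$ are nonempty sums of elements of $G_0$.

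Since $a+b$ is a unit, parts (2) and (3) of Lemma \ref{lem:sumsG} show that $1+1=1$ and that all these terms are equal. Hence $a=b=a+b=1$, and $1+u,1-u\in P$. If $u^{-1}\in\m$, then $1+u=u(1+u^{-1})=u$, a contradiction. So $u\in G_0$.
\end{proof}

\begin{corollary}
Let $H$ be any hyperfield in which some nonempty sum $1+\cdots+1$ is null. Then a formal sum over $H$ is locally null if and only if it is nilpotent.
\end{corollary}
\begin{proof}
No localization satisfies $1+1=1$, since this would give $1\in N_L$. So each localization satisfies (S), and we apply Lemmas \ref{lem:nil} and \ref{lem:point}.
\end{proof}

\subsection{The residue hyperfield}
It remains to show that perfection excludes the situation of Theorem \ref{thm:local}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Nilpotent sums are locally null by Lemma \ref{lem:nil}. Let $\alpha$ be a sum which is not nilpotent, and let $(L,N)$ be a localization of $(\N[H^\star],N_H)$ at $\alpha$. By Lemma \ref{lem:point} it suffices to prove (S). Suppose that (S) fails. By Theorem \ref{thm:local}, we have $1\notin\m$ and $1+1=1$ in $L$, and there is a $u\in G_0$ with $1+u,1-u\in P$.

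We first show that $H_0:=G_0\cup\{0\}$ is a hyperfield. Let $a,b$ be sums of elements of $G_0$ with $a+b\in N$. We need a $z\in H_0$ so that $a-z,b+z\in N$. If $a,b\in N$ we take $z=0$, so assume otherwise. Then both sums are nonempty. We can write $a=\lambda(a')/\lambda(s)$ and $b=\lambda(b')/\lambda(s)$ with $a'+b'\in N_H$. Applying (W) in $H$, we find a $z\in L$, which is a unit or $0$, so that $a-z,b+z\in N$.

If $z\in\m$, then $a-z=a$ and $b+z=b$ by Lemma \ref{lem:sumsG}(1), contrary to our assumption. So $z$ is a unit outside $\m$. If $z^{-1}\in\m$, then $g/z\in\m$ for all $g\in G_0$ by Lemma \ref{lem:chevalley}(2), and hence $a-z=-z\notin N$. So $z\in G_0$. By Lemma \ref{lem:hyper}, $H_0$ is a hyperfield whose null sums are the sums with value in $N$. It satisfies $1\hs 1=\{1\}$.

Next, pick $t\in 1\hs 1$ in $H$. Then $\lambda(t)\leq 1+1=1$, so that $\lambda(t)=1$ and $t\neq 0$. By Lemmas \ref{lem:rules} and \ref{lem:localize}, the ideal $N$ satisfies (P3) and (P4)$_1$. Hence so does $H_0$.

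Now consider the subset $O:=1\hs -1=\{x\in H_0:x\leq\eps\}$ of $H_0$. In $L$ we have $\eps+\eps=\eps^2=-\eps=\eps$, so $O$ is closed under hyperaddition, multiplication and negation. If $x\in G_0$, then $x\notin\m$, and hence
$$1+\eps(x+\cdots+x^n)=(1+x\eps)^n\in N$$
for some $n\geq1$. For $x=1$ this shows that $1\in O$. For any nonzero $x\in O$ we have $\eps x^j\leq\eps x$ for all $j\geq 1$, so that $1+\eps x\in N$ and $x^{-1}\in O$. Thus $O$ is a sub-hyperfield, and $O=H_0$ by Lemma \ref{lem:span}.

So Lemma \ref{lem:order} applies to $H_0$ with $\tau=1$. The sum $1$ is not null, so it is not indefinite, and therefore $H_0$ has an ordering. One of $u,-u$ is positive in this ordering; call it $v$. All terms of $(1+v)^n$ are positive, so this sum is not null for any $n$. This contradicts that $1+v\in P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
If no nonempty sum of ones is null, then $1+1$ is not nilpotent. By Theorem \ref{thm:main} there is a homomorphism from $H$ to a stringent hyperfield $K$ in which $1\neq -1$. Since $1\in 1\hs 1$, we have $1\hs 1=\{1\}$ in $K$. So the restriction in Theorem \ref{thm:BS} is $\mathbb{S}$.

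Then $K^\star/\{\pm1\}$ is torsion-free, so $-1$ is not a square in $K^\star$. Hence there is a group homomorphism $\sigma:K^\star\rightarrow\{\pm1\}$ with $\sigma(-1)=-1$. If $x\neq -y$ in $K$, then $x\hs y$ is $\{x\}$ or $\{y\}$. So $\sigma$ is an ordering of $K$, and it induces an ordering of $H$. The last statement follows since $\mathbb{C}$ has no ordering.
\end{proof}

\section{Related work}

\subsection{Fuzzy rings and fusion rules}
That hyperfields give rise to fuzzy rings was shown by Giansiracusa, Jun and Lorscheid \cite{GJL}. Property (S) is the fusion axiom of Baker and Zhang \cite{BZ} for the ideal $P$. Since every element outside $P$ is a unit, it amounts to their strong fusion axiom. So Lemma \ref{lem:point} is a counterpart of their result that the strongly fused hyperfields are the stringent ones. They note that $\mathbb{S}\times\mathbb{S}$ is perfect but not strongly fused. Theorem \ref{thm:reduced} accounts for this example: the null sums of a stringent hyperfield form a prime ideal, and those of a reduced hyperfield form an intersection of prime ideals.

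\subsection{Spaces of orderings}
Marshall \cite{Marshall} identified abstract spaces of orderings with his {\em real reduced} hyperfields, where `reduced' has a different meaning from ours. These satisfy the hypotheses of Theorem \ref{thm:sap}. Condition (2) of that theorem says that all forms $\langle 1,a,b,-ab\rangle$ are isotropic. This is the classical criterion for the strong approximation property, and its connection with the Hasse principle (3) goes back to Prestel \cite{Prestel} and to Elman, Lam and Prestel \cite{ELP}. Our use of maximal cones follows their theory. The new point is that matroid orthogonality forces the criterion, so that the hyperfield of a space of orderings is perfect exactly when the space has the strong approximation property.

\subsection{Complex matroids}
Anderson and Delucchi \cite{AD} found that the vector axioms of oriented matroids do not carry over to matroids over the phase hyperfield, and Anderson \cite{Anderson} gave further examples of the poor behaviour of vectors over this hyperfield. Corollary \ref{cor:order} shows that no modification of the hyperaddition gives a perfect hyperfield, as long as $1\hs 1=\{1\}$ and $-1$ is a square. This covers the phase, tropical phase and tropical complex hyperfields at once. By the proof of that corollary, the sum $1+1$ is locally null but not nilpotent in each of these hyperfields. So the hypothesis of perfection cannot be dropped from Theorem \ref{thm:main}.

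\end{document}
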